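\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\begin{document}
\title[Recognizing metrics of bounded treewidth]{Recognizing Metrics of Treewidth $k$ is Polynomial for $k\le 2$ and NP Complete for $k\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for every $k$ the complexity of deciding whether a finite metric consists of distances in an edge weighted graph of treewidth at most $k$, with extra vertices allowed. There is a polynomial time algorithm for series-parallel graphs ($k=2$), and the problem is NP-complete for each $k\ge3$. Polynomial time algorithms were previously known for trees, cacti and outerplanar graphs.
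\end{abstract}

\section{Introduction}

Suppose that we know the distances between some nodes of a network and nothing else about it. The nodes might be species, or hosts on the Internet, and most of the network might be hidden. We would like to know whether a simple network explains the data. For a class of graphs this gives a decision problem: can some graph in the class, with suitable edge lengths and as many hidden vertices as we like, reproduce a given finite metric exactly? Such realization problems go back to Hakimi and Yau \cite{HY}. Chen and Tan \cite{CT} single out their polynomial time solvability as the central algorithmic question of the subject. We settle it for the classes defined by a bound on treewidth and for those defined by excluding a complete minor.

Several other classes are understood. Tree metrics are recognized by the four point condition \cite{Bu}. Polynomial time algorithms were found for cacti by Hayamizu, Huber, Moulton and Murakami \cite{HHMM}, and recently for outerplanar graphs by Chen, Pylyavskyy and Tan \cite{CT,CPT}. These are proper subclasses of the graphs of treewidth two, and in each of them the given points lie around a single face. A series-parallel graph provides no such cyclic order. In the other direction Dhar, Kar, Kisfaludi-Bak, Le, Lewandowski and W\k{e}grzycki \cite{DKKLLW} have just shown that the problem for planar graphs is NP-hard, answering a question of Linial and Rabinovich. That theorem does not decide the problem for any bound on treewidth. As far as we know the problem was open for every $k\ge2$.

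The hardness proof uses two hub vertices to hide most of the distances in a tree, so that a realization has to fill them in. Completing a partial matrix to a tree metric is NP-complete by Farach, Kannan and Warnow \cite{FKW}. We need the version in which leaf edges may be negative, as in \cite{Be}, and we prove it directly. The clause gadget uses a device of Babson \cite{Ba}: three differences are made to have a positive sum, and a positive difference forces the resolution of a quartet and with it a truth value. The test which keeps two shortest paths apart is the repelling pair inequality of \cite{CPT}. Extra points placed along edges are also used to fix a frame in \cite{DKKLLW}.

The algorithm is a dynamic program over two vertex separators. The difficulty is that the hidden vertices range over a continuum and that exponentially many subsets of the points may be cut off by two of them. We show that some realization uses only lengths and subsets from two lists of polynomial size, which can be computed in advance. Recognizing a cut from a few of its members is in the spirit of Cunningham's split decomposition algorithm \cite{Cu}, and the data kept at a separator are the ends of a tropical line segment in the sense of \cite{DS}. The degree of the polynomial is very large and we have made no attempt to reduce it.

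Section 2 fixes notation and section 3 gives the theorems. Section 4 turns a 3-SAT formula into a metric, and sections 5 and 6 prove the two directions of this reduction. Sections 7 and 8 produce the two lists, and section 9 gives the algorithm.

\section{Notation}

Throughout, $d$ is a metric with rational values on a set $X$ of $n\ge2$ elements called {\bf terminals}. Graphs are finite and their edges have nonnegative real lengths $\ell(e)$. Write $|pq|$ for the distance from $p$ to $q$ in the graph under discussion. When convenient we regard an edge as a segment of its length.

\begin{definition}
A {\bf realization} of $d$ is a connected graph whose vertex set contains $X$, with $|xy|=d(x,y)$ for all $x,y\in X$. Its other vertices are {\bf Steiner} vertices. A {\bf geodesic} is a shortest path between two distinct terminals.
\end{definition}

Contracting the edges of length zero in a realization gives a realization with positive lengths.

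A {\bf 2-tree} is built from an edge by repeatedly adding a vertex joined to both ends of an existing edge. A vertex is {\bf simplicial} if its neighbors form a clique. We use the following standard facts \cite{Di,Dir}. A graph of treewidth at most $k$ has no $K_{k+2}$ minor. A graph with at least two vertices has treewidth at most two iff it has no $K_4$ minor iff it is a spanning subgraph of a 2-tree. A 2-tree is chordal, and so is any contraction of a chordal graph. A chordal graph which is not complete has two nonadjacent simplicial vertices.

\begin{definition}
A {\bf network} with {\bf poles} $(u,v)$ consists of an edge $uv$ between Steiner vertices, called its {\bf base}, and a possibly empty set of {\bf branches} which share only $u$ and $v$. A branch is one of the following:
\begin{enumerate}
\item a terminal joined to $u$ and to $v$, or
\item a network with poles $(u,w)$ and a network with poles $(w,v)$ which share only the new vertex $w$. These are its first and second {\bf halves}.
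\end{enumerate}
Every branch is required to contain a terminal. The networks {\bf in} a network $G$ are $G$ itself and the halves of branches at all depths.
\end{definition}

A network is a 2-tree. Conversely, take a 2-tree in which the terminals have degree two and are pairwise nonadjacent, and take any edge between Steiner vertices as base. This graph decomposes as above, except that some branches may have no terminal. To {\bf tidy} it, reset the length of each edge to the distance between its ends and delete those branches. Distances between the remaining vertices do not change.

\begin{lemma}\label{net}
The metric $d$ has a realization of treewidth at most two iff it is realized by a network.
\end{lemma}
\begin{proof}
Given such a realization, turn its terminals into Steiner vertices and add long edges to make a 2-tree. For each $x\in X$ choose an edge at the old vertex $x$. Join a new terminal $x$ to the old vertex by an edge of length zero, and to the other end of the chosen edge by a long edge. Then tidy. The converse is clear.
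\end{proof}

Write $\Lambda_c$ for the set of numbers $\frac14\sum_{i=1}^c\pm d(z_i,z_i')$ with $z_i,z_i'\in X$ not necessarily distinct. Put $\Lambda=\Lambda_{200}$. This set can be listed in polynomial time.

\section{Theorems}

\begin{theorem}\label{easy}
There is a polynomial time algorithm which decides whether a given metric has a realization of treewidth at most two, and finds one if it does.
\end{theorem}
\begin{proof}
This is proposition \ref{alg}, which rests on \ref{lengths} and \ref{cuts}.
\end{proof}

\begin{theorem}\label{hard}
Fix $k\ge3$. It is NP-hard to distinguish the metrics which have a realization that becomes a forest on deleting $k-1$ vertices from those for which every realization has a $K_{k+2}$ minor. This holds even for integer distances of size $O(n)$.
\end{theorem}
\begin{proof}
Section 4 builds a metric from a 3-SAT formula, and propositions \ref{sound} and \ref{complete} identify the two cases.
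\end{proof}

\begin{corollary}
Deciding whether a metric has a realization of treewidth at most $k$ is in P for $k\le2$ and is NP-complete for each fixed $k\ge3$. Deciding whether it has a realization with no $K_h$ minor is in P for $h\le4$ and is NP-complete for each fixed $h\ge5$.
\end{corollary}
\begin{proof}
The polynomial cases are theorem \ref{easy} and the classical case of trees. A forest together with $k-1$ further vertices has treewidth at most $k$, so theorem \ref{hard} gives both hardness statements.

Membership in NP follows from a standard size bound \cite{KNZ}. In a realization with positive lengths choose one geodesic for each pair, breaking ties consistently so that any two meet in a path or not at all. Keep only their union and suppress Steiner vertices of degree two. Each remaining Steiner vertex is an end of the intersection of two geodesics, so this minor has $O(n^4)$ vertices. Guess it, with a path for each pair, and test that it is in the class. The existence of lengths which make these paths shortest and of the right length is a linear program of polynomial size, with one potential for each terminal and vertex.
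\end{proof}

\section{Encoding}

Fix $k\ge3$ and a formula $\varphi$ in conjunctive normal form with three literals in each clause. We pass from $\varphi$ to a partial table of distances, and from the table to a metric.

\begin{definition}
A {\bf table} is a connected graph with an integer entry $\delta(p,q)$ on each edge $pq$. Its vertices are called {\bf points}. A {\bf completion} is an extension of $\delta$ to a symmetric real function on all pairs of distinct points such that, for any four distinct points, the largest of
$$\delta(p,q)+\delta(p',q'),\qquad \delta(p,p')+\delta(q,q'),\qquad \delta(p,q')+\delta(q,p')$$
occurs at least twice.
\end{definition}

Neither positivity nor the triangle inequality is required. The distances between any family of locations in a tree satisfy this condition \cite{Bu}, and still do after a constant is subtracted from all of them.

\subsection{The Table}\label{table}
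There are {\bf registers} named $0$ and $1$, one register for each variable, and two registers $c_1,c_2$ for each clause $c$. Put $c_0=0$ and $c_3=1$. The points are $L$ and $R$, two points $a_i,b_i$ for each register $i$, and three {\bf couples} of points for each clause.

The $m$th couple of the clause $c$ belongs to its $m$th literal. Set $(i,j)=(y,1)$ if this literal is $y$, and $(i,j)=(0,y)$ if it is $\overline y$. The couple consists of a point of {\bf type} $(c_{m-1},j)$ and a point of type $(i,c_m)$. The entries are
$$\begin{array}{ll}
\delta(L,R)=0,\quad \delta(R,a_0)=0,\quad \delta(L,b_1)=1,&\\
\delta(L,a_i)=\delta(R,b_i)=-2,\quad \delta(a_i,b_i)=0&\text{for every register }i,\\
\delta(a_i,a_0)=-2&\text{for }i\ne0,\\
\delta(b_i,b_1)=-1&\text{for }i\ne1,\\
\delta(z,a_i)=\delta(z,b_j)=0&\text{for $z$ of type }(i,j),\\
\delta(z,z')=0&\text{for each couple }z,z'.
\end{array}$$

\begin{example}
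The clause $c=y_1\vee\overline{y_2}\vee y_3$ has couples of types
$$(0,1),(y_1,c_1);\qquad (c_1,y_2),(0,c_2);\qquad (c_2,1),(y_3,1).$$
A completion will give each register a value between $0$ and $1$. The values must rise somewhere along $0,c_1,c_2,1$. A rise from $c_1$ to $c_2$, say, will force the value of $y_2$ to be $0$.
\end{example}

\subsection{The Metric}\label{metric}
Number the edges of the table from $1$ to $E$, and put
$$\kappa=10E,\qquad \rho=10\kappa,\qquad W=100\kappa.$$
We build a graph $H$. If the $m$th edge is $pq$, make two {\bf ports} at $p$ with phase $\theta=10m$ and two ports at $q$ with phase $\theta=-10m$. Join each of the first two to each of the second two by an edge of length $2W+2\kappa+\delta(p,q)$. Also join any two ports at the same point by an edge of length $2W$. Call all these edges {\bf links}.

Add $k-1$ {\bf spare} ports $o_1,\dots,o_{k-1}$ with phase $0$ and no links, and add $k-1$ {\bf hubs} $h_1,\dots,h_{k-1}$. Join each port $x$ to each hub by a {\bf spoke}. Its length is
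$$W+\kappa+3+\theta(x)\ \text{ for }h_1,\qquad W+\kappa+3-\theta(x)\ \text{ for }h_2,\qquad W+\kappa+3\ \text{ otherwise}.$$
Subdivide each spoke by a {\bf sensor} at distance $\rho$ from its port. Let $d_\varphi$ be the shortest path metric on all the vertices of $H$. It has $n=\Theta(E)$ terminals and integer distances of size $O(E)$.

\begin{lemma}\label{dist}
The metric $d=d_\varphi$ has the following properties.
\begin{enumerate}
\item Spokes and links are shortest paths. Distinct ports are at distance at least $2W$. If $x,y$ are linked then $d(x,y)\le 2W+3\kappa$, and $d(x,y)<d(x,h)+d(h,y)$ for every hub $h$.
\item If $x,y$ are distinct ports which are neither spare nor linked, then they lie at different points and $d(x,y)\le 2W+2\kappa-4$.
\item Let $s$ be the sensor on the spoke from $x$ to $h$. Then $d(y,s)=d(y,h)+d(h,s)$ for each port $y\ne x$, and $d(s,h)<W\le d(s,h')$ for each hub $h'\ne h$.
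\end{enumerate}
\end{lemma}
\begin{proof}
Spokes have lengths in $[W,W+3\kappa]$ and links in $[2W,2W+3\kappa]$. So any other route between the ends of a spoke has length at least $3W$. A route between two ports other than a link or a pair of spokes has length at least $4W$. The best pair of spokes has length $2W+2\kappa+6-|\theta(x)+\theta(y)|$. This is at least $2W+6$ always, and equals $2W+2\kappa+6$ for the opposite ends of a table edge. This gives (1). In (2) the phase sum is a nonzero multiple of $10$. In (3) a route from $s$ to $y$ through $x$ has length at least $2W+\rho$, while the route through $h$ has length at most $2W+6\kappa-\rho$. Finally $d(s,h)\le W+3\kappa-\rho$, and every route from $s$ to $h'$ contains a whole spoke.
\end{proof}

\section{Minor-free implies satisfiable}

\begin{proposition}\label{sound}
If $d_\varphi$ has a realization with no $K_{k+2}$ minor then $\varphi$ is satisfiable.
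\end{proposition}

\begin{lemma}\label{sat}
If the table has a completion then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
For $p\ne L,R$ write $l(p)=\delta(L,p)$ and $r(p)=\delta(R,p)$. The quartet $L,R,p,q$ shows that the maximum of the triple
$$\delta(p,q),\qquad l(p)+r(q),\qquad r(p)+l(q)$$
occurs at least twice. For $a_i,b_i$ the triple is $0,\,-4,\,r(a_i)+l(b_i)$. So we may put $t_i=l(b_i)=-r(a_i)$, and then $t_0=0$ and $t_1=1$. The pair $a_i,a_0$ gives $-2,\,-2,\,-t_i-2$ and the pair $b_i,b_1$ gives $-1,\,t_i-2,\,-1$. Hence $0\le t_i\le1$.

A point $z$ of type $(i,j)$ gives, with $a_i$ and with $b_j$, the triples
$$0,\ \ l(z)-t_i,\ \ r(z)-2\qquad\text{and}\qquad 0,\ \ l(z)-2,\ \ r(z)+t_j.$$
If $r(z)\ge2$ then the second forces $l(z)=r(z)+t_j+2$, and the middle term of the first is its only maximum. So $r(z)<2$. Now the first triple gives $l(z)=t_i$, and then the second gives $r(z)=-t_j$.

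Thus the $m$th couple of the clause $c$, with $(i,j)$ as in \ref{table}, has the triple
\begin{equation}\label{couple}
0,\qquad t_{c_{m-1}}-t_{c_m},\qquad t_i-t_j.
\end{equation}
The three differences $t_{c_m}-t_{c_{m-1}}$ sum to $1$, so one of them is positive. For that $m$ we get $t_i=t_j$. This says $t_y=1$ if the literal is $y$, and $t_y=0$ if it is $\overline y$. So making $y$ true exactly when $t_y=1$ satisfies every clause.
\end{proof}

\begin{lemma}\label{rooted}
Let $Y$ be a connected graph with some marked vertices. Suppose that $Y$ does not contain three disjoint, connected, pairwise adjacent sets each of which has a marked vertex. Then some subtree of $Y$ preserves all distances between marked vertices.
\end{lemma}
\begin{proof}
Take a minimal connected subgraph preserving these distances, and suppose that it has a 2-connected block $B$. Each marked vertex reaches $B$ at a unique vertex. If at most two vertices of $B$ arise in this way, then $B$ can be replaced by a path, against minimality.

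Otherwise take three of them and a cycle of $B$ through the first two. If the third is off the cycle, join it to two vertices of the cycle by otherwise disjoint paths. If these paths end at the first two vertices, there is a cycle through all three. If not, contract one of the paths to get such a cycle. Cutting the cycle into three arcs and adding the paths to the marked vertices gives the forbidden sets.
\end{proof}

\begin{proof}[Proof of proposition \ref{sound}]
Let $G$ be such a realization with positive lengths, and choose a geodesic for each edge of $H$. Let $Y$ be the union of the geodesics for links, which is connected. For a port $x$ let $P_x$ be the union of the geodesics from $x$ to its sensors. It lies in the closed ball $B_x$ of radius $\rho$ about $x$. For a hub $h$ let $Z_h$ be the union of the geodesics from $h$ to its sensors, with the sensors removed. We use lemma \ref{dist} to separate these sets.

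The balls are disjoint. The geodesic for a link meets only the balls about its own ends, since otherwise it would have length at least $4W-2\rho$. It meets those in its two end segments of length $\rho$.

Let $s$ be the sensor on the spoke from $x$ to $h$, and let $v\ne s$ be a vertex of its geodesic to $h$. Then $|xv|>\rho$, and $|yv|=|yh|+|hv|\ge W$ for each port $y\ne x$. So $Z_h$ misses all the balls. Every link has an end $y\ne x$. If its geodesic contained $v$ it could be rerouted through $h$, contrary to \ref{dist}(1). So $Z_h$ misses $Y$. If the geodesics from $s$ to $h$ and from $s'$ to $h'\ne h$ met, we would have
$$2W>d(s,h)+d(s',h')\ge d(s,h')+d(s',h)\ge2W.$$
So the sets $Z_h$ are disjoint.

Subdivide edges where $Y$ leaves a ball. This creates no $K_{k+2}$ minor. For each port $x$ which is not spare, contract $P_x\cup(Y\cap B_x)$ to a vertex, again called $x$. This turns $Y$ into a graph $Y'$. Linked ports $x,y$ have distance exactly $d(x,y)-2\rho$ in $Y'$, because a path through a third port has length at least $4W-4\rho$.

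Next contract each $Z_{h_i}\cup P_{o_i}$ to a vertex. These $k-1$ vertices are adjacent to one another and to every port of $Y'$. Since there is no $K_{k+2}$ minor, lemma \ref{rooted} applies to $Y'$ with the ports marked. We get a tree $T$ in which linked ports have distance $d(x,y)-2\rho$.

The ports at a point $p$ are pairwise at distance $2(W-\rho)$ in $T$, and there are at least two of them. So all their pairs have the same midpoint $m_p$. Let $pq$ be an edge of the table, with ports $x,x'$ at $p$ and $y,y'$ at $q$. Each of $y,y'$ is equidistant from $x$ and $x'$, so its path to $x$ passes through $m_p$. Then $m_p$ is equidistant from $y$ and $y'$, so its path to $y$ passes through $m_q$. Hence in $T$
$$|m_pm_q|=d(x,y)-2\rho-2(W-\rho)=2\kappa+\delta(p,q).$$
Thus the numbers $|m_pm_q|-2\kappa$ form a completion, and lemma \ref{sat} applies.
\end{proof}

\section{Satisfiable implies small treewidth}

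\begin{proposition}\label{complete}
If $\varphi$ is satisfiable then $d_\varphi$ has a realization which becomes a forest when the $k-1$ hubs are deleted.
\end{proposition}
\begin{proof}
Put $t_0=0$ and $t_1=1$, and let $t_y\in\{0,1\}$ be the truth value of $y$. In each clause $c$ choose a true literal, say the $m$th, and put $t_{c_e}=0$ for $e<m$ and $t_{c_e}=1$ for $e\ge m$. Define $(l,r)$ to be
$$(-2,-t_i)\ \text{ at }a_i,\qquad (t_i,-2)\ \text{ at }b_i,\qquad (t_i,-t_j)\ \text{ at a point of type }(i,j).$$
Set $\delta(L,R)=0$, $\delta(L,p)=l(p)$, $\delta(R,p)=r(p)$ and
$$\delta(p,q)=\max\{l(p)+r(q),\ r(p)+l(q)\}.$$
All these values are at least $-4$, and they agree with the table. For a couple this is because both differences in (\ref{couple}) are at most zero and one of them is zero. The other entries are immediate.

Take the segment $[-\kappa,\kappa]$ with $L$ at its left end and $R$ at its right end. Attach each other point $p$ at position $(l(p)-r(p))/2$ by an edge of length $\kappa+(l(p)+r(p))/2$. In this tree any two points $p,q$ have distance $2\kappa+\delta(p,q)$. Attach each port which is not spare to its point by an edge of length $W$.

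Now replace the links of $H$ by this tree. The tree distance between linked ports is the length of their link. Between unlinked ports it is at least $2W+2\kappa-4$, which is at least their distance in $H$ by \ref{dist}(2). So no distance between vertices of $H$ changes. Deleting the hubs leaves the tree and the spare ports, with the sensors attached as leaves.
\end{proof}

\section{Treewidth two implies few lengths}

From here on $d$ is an arbitrary metric.

\begin{proposition}\label{lengths}
Any network realizing $d$ can be given new lengths which realize $d$ and have the following properties.
\begin{enumerate}
\item For each edge $uv$ of positive length there are terminals $x,y$ with $d(x,y)=|xu|+\ell(uv)+|vy|$. In particular every edge is a shortest path.
\item Every edge length, and every distance from a terminal to a vertex, is in $\Lambda$.
\end{enumerate}
\end{proposition}

Consider the contractions of the network which keep the terminals distinct and admit positive lengths realizing $d$. Let $G$ be one with the fewest vertices, and give it such lengths with as many geodesics as possible. Then $G$ is chordal and has no $K_4$ minor. The lemmas of this section concern this $G$.

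\begin{lemma}\label{rigid}
\begin{enumerate}
\item No nonzero function on the edges sums to zero along every geodesic. In particular every edge lies on a geodesic.
\item Every simplicial vertex is a terminal.
\item If $Q$ is a clique then every component of $G-Q$ contains a terminal.
\end{enumerate}
\end{lemma}
\begin{proof}
Given such a function we may assume that it has a negative value. Add growing multiples of it to the lengths until an edge reaches length zero or a new path becomes a geodesic. We still have a realization, and either event contradicts the choice of $G$. This proves (1).

Edges are therefore shortest paths, so deleting a simplicial Steiner vertex changes no other distance. This deletion is also a contraction, which proves (2). For (3), a component $C$ of $G-Q$ contains a simplicial vertex of the chordal graph induced on $C\cup Q$, and this vertex is simplicial in $G$.
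\end{proof}

For a Steiner vertex $w$ let $\Gamma_w$ be the graph on $X$ in which $x\sim y$ if some geodesic from $x$ to $y$ contains $w$. Equivalently $|xw|+|wy|=d(x,y)$.

\subsection{The Graph Near a Steiner Vertex}\label{near}
Let $w$ be a Steiner vertex which is not a cut vertex, and let $r$ be a neighbor of $w$. Call a terminal $x$ a {\bf source} for $r$ if $d(x,y)=|xw|+\ell(wr)+|ry|$ for some terminal $y$. Sources exist by \ref{rigid}(1). A shortest path from a source to $w$ avoids $r$. Also
\begin{equation}\label{star}
\text{a source $x$ for $r$ has $x\sim z$ for every terminal $z$ outside its component of $G-\{w,r\}$,}
\end{equation}
since a geodesic from $x$ to $z$ contains $w$ or $r$, and $x$ reaches $r$ through $w$ at no extra cost. Call $r$ {\bf double} if it has sources in two different components of $G-\{w,r\}$.

Let $T$ be the subgraph induced on the neighbors of $w$. By chordality, an induced path between two neighbors of $w$ which avoids $w$ lies in $T$. So $T$ is connected, and the components of $T-r$ lie in different components of $G-\{w,r\}$. Since $T$ is chordal and has no triangle it is a tree. It has at least three vertices by \ref{rigid}(2).

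Choose a source for each $r\in T$, and let $r$ point to its neighbor in $T$ which lies in the same component of $G-\{w,r\}$ as that source. A tree has more vertices than edges, so some adjacent $r,r'$ point to each other. Call their chosen sources $x$ and $x'$.

Let $R$ consist of $r$ and all components of $G-\{w,r\}$ which do not contain $r'$. Define $R'$ symmetrically. The set $R$ is connected and avoids $w$ and $r'$, so it lies in the component of $G-\{w,r'\}$ containing $r$. Hence $R$ and $R'$ are disjoint. Let $M$ be the set of vertices other than $w$ which lie in neither. We have the following facts, and their analogues for $R'$.
\begin{itemize}
\item Every neighbor of $w$ is in $R\cup R'$.
\item A path avoiding $w$ can enter or leave $R$ only through $r$.
\item We have $x\notin R$, and $x\sim z$ for each terminal $z\in R$, by (\ref{star}).
\item If $R\ne\{r\}$ then $R$ contains a terminal, by \ref{rigid}(3).
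\end{itemize}

\begin{lemma}\label{radius}
For each Steiner vertex $w$, all the nonisolated vertices of $\Gamma_w$ are within four steps of one of them.
\end{lemma}
\begin{proof}
If $w$ is a cut vertex then terminals in different components of $G-w$ are adjacent in $\Gamma_w$, and each component has a terminal. So two steps suffice.

Otherwise use \ref{near}. Since $T$ has at least three vertices we may assume that $R$ contains a terminal $z_0$. The terminals of $R$ are within two steps of $z_0$, by way of $x$.

If $x\in R'$ then $z_0\sim x\sim x'$, and the terminals of $R'$ are within three steps. If $x\in M$ then its shortest path to $w$ passes through $r'$, so $r'wr$ is a shortest path. A geodesic from $R$ to $R'$ which avoids $w$ contains $r$ and $r'$ and can be rerouted through $w$. So in this case the terminals of $R'$ are adjacent to $z_0$.

It remains to treat an edge of $\Gamma_w$ with both ends in $M$. Its geodesic passes through $r$ on one side of $w$ and through $r'$ on the other. So one of its ends is a source for $r$, and is adjacent to $z_0$ by (\ref{star}).
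\end{proof}

\begin{lemma}\label{bip}
If $\Gamma_w$ is bipartite then there are a Steiner neighbor $r$ of $w$ and two sources $x\sim x'$ for $r$ such that $\Gamma_r$ is not bipartite and every terminal is adjacent in $\Gamma_w$ to $x$ or $x'$.
\end{lemma}
\begin{proof}
Suppose that $w$ is a cut vertex. Then $G-w$ has just two components, and every geodesic through $w$ goes from one to the other. The function which is $1$ on the edges from $w$ into one component, $-1$ on those into the other and zero elsewhere contradicts \ref{rigid}(1). So \ref{near} applies.

Suppose that no neighbor of $w$ is double, and that the two neighbors of $w$ on some geodesic are both in $R$. The ends of this geodesic are not both in $R$, as they would form a triangle with $x$ in $\Gamma_w$. So one half of it leaves $R$ through $r$. The other half then stays in $R-r$ and ends at a source for $r$. This makes $r$ double. The same holds for $R'$, so every geodesic through $w$ uses one edge from $w$ to $R$ and one from $w$ to $R'$. Giving these two kinds of edges the values $1$ and $-1$ again contradicts \ref{rigid}(1).

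Hence there is a double neighbor. Rename it $r$, and let $x\in A$ and $x'\in B$ be sources for it in different components $A,B$ of $G-\{w,r\}$. By (\ref{star}), $x$ is adjacent to every terminal outside $A$ and $x'$ to every terminal outside $B$. As $\Gamma_w$ has no triangle, all terminals are in $A\cup B$. So $r$ is a Steiner vertex, $A$ and $B$ are the only components, and $X\cap A$ and $X\cap B$ are the color classes of $\Gamma_w$.

Take geodesics which run from $x$ and from $x'$ through $w$ and then $r$. They end at terminals $y\in B$ and $y'\in A$ respectively. The argument for (\ref{star}) with $w$ and $r$ exchanged shows that in $\Gamma_r$ the terminal $y$ is adjacent to all of $X\cap A$, and $y'$ to all of $X\cap B$. Suppose that $\Gamma_r$ is bipartite. It then has the same color classes as $\Gamma_w$.

We claim that the edge $wr$ is the only shortest path from $w$ to $r$. Otherwise by symmetry there is one with interior in $A$. Some vertex $s\in A$ lies on every path from $w$ to $r$ with nonempty interior in $A$. Indeed if not, Menger's theorem gives two such paths with disjoint interiors, and these with the edge $wr$ and a connecting path in $A$ form a $K_4$ minor. Now there are geodesics which pass in order through $x,w,s,r,y$ and through $x',w,s,r,y'$. The part of the first from $x$ to $w$ and the part of the second from $r$ to $y'$ avoid $s$, and lie in $A$ apart from $w$ and $r$. A shortest path from $x$ to $y'$ avoids $w$ and $r$, because $x$ and $y'$ have the same color. It also avoids $s$, or it could be rerouted through $w$. These three paths join $w$ to $r$ through $A-s$, a contradiction.

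So every geodesic meeting $\{w,r\}$ runs from $A$ to $B$ and meets $\{w,r\}$ in one vertex or in the edge $wr$. The function which is $1$ on the edges from $\{w,r\}$ to $A$, $-1$ on those to $B$ and zero elsewhere contradicts \ref{rigid}(1). Hence $\Gamma_r$ is not bipartite.
\end{proof}

\begin{lemma}\label{used}
If a vertex $w$ lies on a geodesic starting at $z$ then $|zw|\in\Lambda_{40}$. Hence every subpath of a geodesic has length in $\Lambda_{80}$.
\end{lemma}
\begin{proof}
We may assume that $w$ is a Steiner vertex. Each edge $xy$ of $\Gamma_w$ gives the equation $|xw|+|yw|=d(x,y)$. Let $z_0$ be the center given by lemma \ref{radius}.

If $\Gamma_w$ is not bipartite, it has an odd closed walk of length at most $9$ through $z_0$. The alternating sum of its equations expresses $2|z_0w|$ as a signed sum of at most $9$ values of $d$. After at most four more steps, $2|zw|$ is a signed sum of at most $17$ values.

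If $\Gamma_w$ is bipartite, take $r,x,x'$ from lemma \ref{bip}. The previous case applies to $|xr|$ and $|x'r|$. Since $|xw|-|x'w|=|xr|-|x'r|$, we have
$$2|xw|=d(x,x')+|xr|-|x'r|.$$
So $|xw|\in\Lambda_{36}$, and likewise $|x'w|\in\Lambda_{36}$. One more step reaches $z$.
\end{proof}

\begin{lemma}\label{all}
For every terminal $z$ and every vertex $v$ we have $|zv|\in\Lambda$.
\end{lemma}
\begin{proof}
Let $z=p_0,\dots,p_e=v$ be a shortest path with the fewest edges, and assume $e\ge1$. It is an induced path, because edges are shortest paths. Let $j$ be least such that $p_j,\dots,p_e$ is a subpath of a geodesic $\gamma$. Then $j<e$. Put $w=p_j$, so that $|wv|\in\Lambda_{80}$.

If $w$ is a terminal or lies on a geodesic starting at $z$, we are done by lemma \ref{used}. Otherwise $w$ is a Steiner vertex and $z$ is isolated in $\Gamma_w$. Then $w$ is not a cut vertex, and $z\in M$ in the notation of \ref{near}. By symmetry our path passes through $r'$ before $w$. Being induced, it has $p_{j-1}=r'$ and avoids $r$.

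If $R'$ contains a terminal, then a geodesic from $z$ to that terminal avoids $w$ and so contains $r'$. Thus $|zv|=|zr'|+\ell(r'w)+|wv|\in\Lambda_{200}$.

Otherwise $R'=\{r'\}$ and $x\in M$. Then some geodesic $\gamma'$ starting at $x$ contains $r',w,r$ consecutively. Also $p_{j+1},\dots,p_e$ lie in $R-r$. Let $b$ be the end of $\gamma$ beyond $v$. If $b\in R$ then $x\sim b$, so following $\gamma'$ up to $w$ and then $\gamma$ to $b$ gives a geodesic. If $b\notin R$ then $\gamma$ passes through $r$ after $v$, and we replace the edge $wr$ of $\gamma'$ by the part of $\gamma$ from $w$ to $r$. In both cases we have a geodesic containing $p_{j-1},\dots,p_e$, against the choice of $j$.
\end{proof}

\begin{proof}[Proof of proposition \ref{lengths}]
Give length zero to each edge of the network whose ends are identified in $G$. Give every other edge the length of its image in $G$. Distances in the network now equal the distances between the images, so lemmas \ref{rigid}, \ref{used} and \ref{all} give the result.
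\end{proof}

\section{Treewidth two implies few cuts}

Identify $X$ with $\{1,\dots,n\}$, and order the branches of each network by their least terminals.

\begin{proposition}\label{cuts}
A family $\mathcal F$ of subsets of $X$ with the following property can be computed in polynomial time. If $d$ has a realization of treewidth at most two, then it is realized by a network $G$ with lengths as in \ref{lengths} such that, for every network in $G$, the family contains the terminal set of each branch and of each nonempty initial sequence of branches.
\end{proposition}

Say that a branch has {\bf size} $(s,t)$ if it has $s$ terminals of which $t$ are in its second half. A branch which is a single terminal has size $(1,0)$. Count the branches of each size at all depths. Compare two networks by their counts at the lexicographically largest size where the counts differ. This well orders the possible lists of counts. Using lemma \ref{net}, let $G$ be a least network realizing $d$. The order ignores lengths, so we may assume that $G$ has lengths as in \ref{lengths}.

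Let $uv$ be the base of a network in $G$, and write $\ell=|uv|$. A {\bf witness} for $uv$ is a pair of terminals $x,y$ with $d(x,y)=|xu|+\ell+|vy|$. If $\ell>0$ there is a witness by \ref{lengths}(1). If $\ell=0$ then any two terminals separated by $\{u,v\}$ form one. Given a witness put
$$p(z)=d(z,x)-|xu|\le|zu|,\qquad q(z)=d(z,y)-|yv|\le|zv|.$$

\begin{definition}
A nonempty set $D\subseteq X$ is {\bf detachable} at $uv$ if there is a witness $x,y\notin D$ for which
$$\begin{array}{lll}
\text{(D1)}& d(z,z')\le\min\{p(z)+p(z'),\ q(z)+q(z')\}&\text{for all }z,z'\in D,\text{ including }z=z',\\
\text{(D2)}& d(z,z')=\min\{p(z)+|uz'|,\ q(z)+|vz'|\}&\text{for all }z\in D\text{ and }z'\in X\setminus D.
\end{array}$$
\end{definition}

\begin{lemma}\label{move}
Let $D$ be detachable at $uv$. Then we can get another network realizing $d$ by turning the members of $D$ into Steiner vertices, adding new branches on the base $uv$ whose terminals are exactly $D$, and tidying.
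\end{lemma}
\begin{proof}
For $z\in D$, (D1) gives $p(z),q(z)\ge0$. Taking $z'=x$ and $z'=y$ in (D2) gives $|p(z)-q(z)|\le\ell$.

Take a copy of $G$ in which only the members of $D$ are terminals. In it consider the closed ball of radius $|xu|$ about $x$ and the closed ball of radius $|yv|$ about $y$. They are connected, they contain $u$ and $v$ respectively, and the distance between them is $\ell$. The distances from $z\in D$ to the balls are $p(z)$ and $q(z)$.

Collapse the balls, by giving each edge the length of its part outside both of them. Now $u$ and $v$ have distance $\ell$. The distance from $z\in D$ to $u$ is $\min\{p(z),q(z)+\ell\}=p(z)$, and similarly that to $v$ is $q(z)$. So by (D1) no distance within $D$ has dropped.

Regard the copy as having base $uv$, and glue it to $G$ along this edge after turning $D$ into Steiner vertices in $G$. Both pieces have $|uv|=\ell$, so neither shortens a distance in the other. The distances between $D$ and $X\setminus D$ are correct by (D2).
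\end{proof}

\begin{lemma}\label{least}
\begin{enumerate}
\item If $D$ is detachable at $uv$ and meets the terminal set $C$ of a branch on $uv$, then $C\subseteq D$.
\item Suppose that both halves of a branch contain terminals. Then no set of terminals of the second half is detachable at the base of the first half.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $D\cap C$ is detachable. Only (D2) for $z\in D\cap C$ and $z'\in D\setminus C$ needs checking. Here $\{u,v\}$ separates $z$ from $z'$, so
$$d(z,z')\ge\min\{p(z)+|uz'|,\ q(z)+|vz'|\}\ge\min\{p(z)+p(z'),\ q(z)+q(z')\}\ge d(z,z').$$
If $D\cap C\ne C$, apply lemma \ref{move} to $D\cap C$. The branch is replaced by branches with fewer than $|C|$ terminals at all depths. All branches outside it keep their sizes. So the new network is smaller than $G$.

(2) Apply lemma \ref{move} to such a set $D$. The size of the branch drops from $(s,t)$ to $(s,t-|D|)$. All branches inside it have fewer than $s$ terminals, both before and after. All other branches keep their sizes. Again the new network is smaller than $G$.
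\end{proof}

\subsection{The Label of a Cut}\label{label}
Let $A$ be the terminal set of some of the branches on $uv$, and let $B=X\setminus A$. Assume that both are nonempty, and fix a witness $x,y$. The function $\Phi(z)=|zu|-|zv|$ takes values in $[-\ell,\ell]$, with $\Phi(x)=-\ell$ and $\Phi(y)=\ell$. Choose $a_1,a_2$ which minimize and maximize $\Phi$ on $A$, and $b_1,b_2$ which do so on $B$. Do this so that $x\in\{a_1,b_1\}$ and $y\in\{a_2,b_2\}$. Define
$$g_u(z)=\max_{c\in\{a_1,b_1\}}\big(d(z,c)-|cu|\big),\qquad g_v(z)=\max_{c\in\{a_2,b_2\}}\big(d(z,c)-|cv|\big),\qquad g=g_u-g_v.$$
Then $g_u(z)\le|zu|$ and $g_v(z)\le|zv|$. Say that $z$ is {\bf exact} at $u$, or at $v$, if the corresponding inequality is an equality. Let $I_A$ and $I_B$ be the smallest intervals containing $g(A)$ and $g(B)$.

The {\bf label} $\pi$ of the cut consists of the terminals $a_1,a_2,b_1,b_2,x,y$, the numbers $|a_1u|$, $|b_1u|$, $|a_2v|$, $|b_2v|\in\Lambda$, and four terminals at which $g$ takes the end values of $I_A$ and $I_B$. There are polynomially many possible labels. Everything in the next definition is computed from $\pi$ and $d$ alone.

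\begin{definition}
Join distinct terminals $z,z'$ in a graph $\Delta_\pi$ unless
\begin{equation}\label{split}
d(z,z')=\min\{g_u(z)+g_u(z'),\ g_v(z)+g_v(z')\}.
\end{equation}
For $w\in\{u,v\}$ say that a component $D$ of $\Delta_\pi$ {\bf violates} $w$ if $g_w(z)+g_w(z')<d(z,z')$ for some $z,z'\in D$, possibly equal. Call $D$ {\bf free} if it contains none of $a_1,a_2,b_1,b_2$, violates neither $u$ nor $v$, and has $g(D)\subseteq I_A\cap I_B$. Let $A_\pi$ be the union of those components $D$ for which at least one of the following holds:
\begin{itemize}
\item $D$ contains $a_1$ or $a_2$;
\item $D$ violates $u$ and $x=a_1$;
\item $D$ violates $v$ and $y=a_2$;
\item $g(D)\not\subseteq I_B$.
\end{itemize}
\end{definition}

\begin{lemma}\label{free}
The set $A$ is the union of $A_\pi$ and some of the free components. Every free component is detachable at $uv$.
\end{lemma}
\begin{proof}
For $a\in A$ and $b\in B$ we have
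$$d(a,b)=|av|+|bv|+\min\{0,\ \Phi(a)+\Phi(b)\}.$$
Since $\Phi(x)=-\ell$, the terminal $x$ has a geodesic through $u$ to every terminal on the other side of the cut. So all those terminals are exact at $u$, and $d(a_1,b_1)=|a_1u|+|b_1u|$. The function $\min\{0,\cdot\}$ is concave, and $\Phi(a)\ge\Phi(a_1)$ and $\Phi(b)\ge\Phi(b_1)$. Therefore
$$g_u(a)+g_u(b)\ge d(a,b_1)+d(a_1,b)-d(a_1,b_1)\ge d(a,b).$$
It follows that if a geodesic from $a$ to $b$ contains $u$, then $a$ and $b$ are exact at $u$. The same statements hold for $v$ and $y$. Hence (\ref{split}) holds for $a,b$, and each component of $\Delta_\pi$ lies in $A$ or in $B$.

A component which violates $u$ has a member which is not exact at $u$, so it lies on the side of $x$. Likewise one which violates $v$ lies on the side of $y$. One with a value of $g$ outside $I_B$ lies in $A$, and one with a value outside $I_A$ lies in $B$. So $A_\pi$ is exactly the union of the components in $A$ which are not free.

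Now let $D$ be free and let $z\in D$. For $c\in\{a_1,b_1\}$, equation (\ref{split}) gives
$$d(z,c)\le g_v(z)+|cv|\le g_v(z)+|cu|+\ell.$$
So $g_u(z)\le g_v(z)+\ell$. We also have $g_u(x)=|xu|$, and $g_v(x)\ge d(x,y)-|yv|=|xu|+\ell$. So the first term is the minimum in (\ref{split}) for the pair $z,x$, which says that $p(z)=g_u(z)$. Similarly $q(z)=g_v(z)$. Thus (D1) holds, because $D$ violates neither pole.

Let $z'\notin D$. By (\ref{split}), the right side of (D2) is at least $d(z,z')$, with equality if $z'$ is exact at a pole which attains the minimum in (\ref{split}). This settles the case in which $z'$ is exact at both poles. Otherwise suppose by symmetry that $z'$ is not exact at $u$. For each $c$ on the other side of the cut from $z'$, the geodesics from $z'$ to $c$ then pass through $v$. So $z'$ is exact at $v$, and
$$g_v(z')+g_v(c)=d(z',c)\le g_u(z')+g_u(c).$$
That is, $g(z')+g(c)\ge0$. Since $g(z)\in I_A\cap I_B$ we can choose $c$ with $g(c)\le g(z)$. Then $g(z')+g(z)\ge0$, so $v$ attains the minimum in (\ref{split}) for $z,z'$. This proves (D2).
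\end{proof}

\begin{proof}[Proof of proposition \ref{cuts}]
For a possible label $\pi$, a set $S\subseteq X$ and $0\le m\le n$, let $U(\pi,S,m)$ be the union of $A_\pi$ and all free components $D\subseteq S$ with $\min D\le m$. Put $\mathcal F_0=\{X\}$. Let $\mathcal F_{i+1}$ consist of all the sets
$$S,\qquad U(\pi,S,m),\qquad S\setminus U(\pi,S,m)$$
with $S\in\mathcal F_i$. Then $\mathcal F=\mathcal F_3$ can be computed in polynomial time. We check that $G$ has the required property.

Let $C\ne X$ be the terminal set of a branch, and let $\pi$ be the label of the cut $C$ at the base of this branch. A free component contained in $C$ would be detachable and would omit $a_1\in C$, against \ref{least}(1). So $C=U(\pi,X,0)\in\mathcal F_1$.

Next let a branch with terminal set $C\in\mathcal F_1$ have halves with terminal sets $C'$ and $C''$, both nonempty. Let $\pi$ be the label of the cut $C'$ at the base of the first half. A free component contained in $C$ lies in $C'$ or in $C''$, and the second possibility is excluded by \ref{least}(2). So $C'=U(\pi,C,n)$, and both $C'$ and $C''$ are in $\mathcal F_2$. Hence the terminal set $S$ of any network in $G$ is empty or in $\mathcal F_2$.

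Finally let $A\ne X$ be the terminal set of an initial sequence of branches of such a network. Let $m$ be the least terminal of the last of these branches, and let $\pi$ be the label of the cut $A$. By \ref{least}(1), a free component $D\subseteq S$ is a union of terminal sets of branches. It lies on one side of the cut, so it lies in $A$ iff $\min D\le m$. Thus $A=U(\pi,S,m)\in\mathcal F_3$.
\end{proof}

\section{Few lengths and cuts imply fast recognition}

\begin{proposition}\label{alg}
In polynomial time one can find a network realizing $d$ or determine that there is none.
\end{proposition}

Let $N$ be a network with poles $(u,v)$ and a nonempty terminal set $U\subseteq X$. Call $a_1,a_2\in U$ {\bf anchors} of $N$ if they respectively minimize and maximize $\Phi(a)=|au|-|av|$ on $U$. Put $\alpha(a)=|au|-|a_1u|$ and $\beta(a)=|av|-|a_2v|$. Since $\Phi(a_1)\le\Phi(a)\le\Phi(a_2)$, we have
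\begin{equation}\label{hull}
|aw|=\min\{\alpha(a)+|a_1w|,\ \beta(a)+|a_2w|\}\qquad(a\in U)
\end{equation}
for $w=u$ and $w=v$. Suppose that $N$ is attached to another graph at its poles and that $|uv|$ does not drop. Then (\ref{hull}) holds for every vertex $w$ of that graph too.

\begin{definition}
A network with anchors is {\bf good} if its base is a shortest path, it realizes $d$ on $U$, and
$$d(a,b)=\min\{\alpha(a)+d(a_1,b),\ \beta(a)+d(a_2,b)\}\qquad\text{for all }a\in U,\ b\in X\setminus U.$$
Its {\bf signature} is $(U,a_1,a_2,|uv|,|a_1u|,|a_1v|,|a_2u|,|a_2v|)$. A signature is {\bf allowed} if $U\in\mathcal F$ and its five numbers are in $\Lambda$.
\end{definition}

Let $G$ be a network realizing $d$. A {\bf part} of $G$ is the base of a network in $G$ together with a nonempty set of its branches. We consider only parts whose base is a shortest path of $G$. Distances in such a part are the same as in $G$, so by (\ref{hull}) it is good for any choice of anchors. A good network $N'$ {\bf matches} a part $N$ if it has the same terminals and base length, and its two anchors have the same distances to the poles in $N'$ as they have in $G$.

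\begin{lemma}\label{replace}
If $N'$ matches $N$ then replacing $N$ by $N'$ in $G$ gives a network realizing $d$. Distances among the poles and the vertices outside $N$ are unchanged, and so are the distances from these vertices to the anchors of $N'$.
\end{lemma}
\begin{proof}
The distance between the poles is the same in $N$, in $N'$ and in the rest of $G$ with the base included. The second statement follows, and distances within $N'$ do not drop. So the only distances to check are those from $a\in U$ to $b\notin U$. They are correct when $a$ is an anchor. They are then correct for all $a$, by (\ref{hull}) with $w=b$ and the goodness of $N'$.
\end{proof}

\begin{proof}[Proof of proposition \ref{alg}]
Compute $\Lambda$ and $\mathcal F$. We store at most one good network for each allowed signature, starting with none. In each round form all networks of the following three kinds, taking new edge lengths from the nonnegative members of $\Lambda$.
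\begin{enumerate}
\item A base with one branch, which is a single terminal.
\item A base with one branch, each half of which is a stored network or a bare edge. The halves have disjoint terminal sets, not both empty.
\item Two stored networks with disjoint terminal sets and equal base lengths, glued along their bases.
\end{enumerate}
For each of these and each choice of anchors, store it if it is good and its signature is allowed and not yet taken. Stop when a round stores nothing. Output a stored network with terminal set $X$ if there is one. Any output realizes $d$.

Let $\sigma$ be the number of allowed signatures, which is polynomial. There are at most $\sigma+1$ rounds. Each stored network is built with a bounded number of new vertices from at most two earlier ones, and these have disjoint nonempty terminal sets. So its construction tree has depth at most $\sigma$ and at most $n$ leaves, and it has $O(n\sigma)$ vertices. Hence the running time is polynomial.

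Suppose that $d$ is realized by a network, and take $G$ from proposition \ref{cuts}. Consider the parts of $G$ which have either a single branch or an initial sequence of branches. We show by induction that each such part $N$ is matched by a network stored when the algorithm stops. The case $N=G$ completes the proof.

The part $N$ is obtained by (1), (2) or (3) from at most two smaller parts of this kind, with new edge lengths in $\Lambda$. Replace these parts, one after the other, by stored networks which match them. By lemma \ref{replace} the first replacement does not disturb the second match. We get a network realizing $d$ in which $N$ has become a part $N''$. The algorithm forms $N''$ in its last round, and $N''$ is good for any choice of anchors.

In case (1) we have $N''=N$, and its terminal serves as both anchors. In the other cases let $a$ be a terminal of one of the stored networks used. By (\ref{hull}), applied to that network with $w$ equal to each pole of $N''$, the value of $\Phi$ for $N''$ at $a$ lies between its values at the two anchors of that network. So we can choose the anchors of $N''$ from among the anchors of the stored networks used. By lemma \ref{replace} their distances to the poles of $N''$ are the same as in $G$.

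In every case these distances are in $\Lambda$ by \ref{lengths}(2), and the terminal set is in $\mathcal F$ by \ref{cuts}. So the signature of $N''$ is allowed. Some network with this signature is therefore stored, and it matches $N$.
\end{proof}

\end{document}
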